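\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\td}{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\fp}{\mathrm{FP}}
\newcommand{\cs}{\mathrm{CS}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dstr}{\mathrm{DSTR}}
\newcommand{\rgrt}{\mathrm{RGRT}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Randomized Robust Monopoly Regulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regulator who knows neither demand nor cost wants to minimize his worst-case regret. Guo and Shmaya solved this problem for deterministic policies. We solve it over all stochastic mechanisms. When consumers' values lie in $[0,1]$ and profit has welfare weight $\alpha$, the minimax regret is $(1-\alpha)^{1/\alpha}$, which is strictly below the deterministic value for every $\alpha\in[0,1]$. For $\alpha\leqslant 0.58$, a random piece rate with a fixed price floor is already optimal. For $\alpha\geqslant 0.88$, no lottery over voluntary policies approaches the optimum. At $\alpha=1$, the minimax regret of such lotteries is between $1/(4e)$ and $1/e^2$.
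\end{abstract}

\section{Introduction}

Any fixed regulatory rule fits some markets badly. A cap on revenue per unit leaves a large rent to a firm whose cost is far below the cap, and it shuts down a firm whose cost is just above it. A subsidy brings in consumers whom a monopolist would exclude, and it also pays for output that is not worth its cost. A regulator who knows little about the market cannot tell which of these mistakes he is making.

\citet{GS2019,GS2025} measure these mistakes by regret, the shortfall of the regulator's payoff from what he would get if he knew demand and cost. His payoff is consumers' surplus plus $\alpha$ times profit. They find the deterministic policy with the smallest worst-case regret. The worst markets for that policy are tailored to its thresholds, which suggests that the regulator could gain by drawing the thresholds at random. How much can he gain, and what should he randomize?

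We answer these questions in their environment, with no further assumption on demand or cost. With the highest possible value normalized to one, the minimax regret over all stochastic mechanisms is
\[
(1-\alpha)^{1/\alpha}.
\]

The two ends of the range show how this is achieved. A regulator who cares only about consumers should pay the firm a random amount per unit sold. His worst-case regret falls from $1/2$ to $1/e$. A price cap is optimal for him among deterministic policies, but a random price cap is not optimal among random ones: he must sometimes offer a substantial subsidy.

A regulator who cares about total surplus would like to pay the firm the whole value of its output, but one sale reveals only one point under the demand curve. He can ask the firm how much it will sell at each price, and with small probability hold it to its answer at a random price. As this probability vanishes, his worst-case regret tends to zero, whereas the best deterministic policy gives about $0.206$. For intermediate weights, he pays a random share of the value that the firm claims to create. The test can be arranged so that it distorts output only in markets where regret is below its maximum. The lower bound is then attained exactly.

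We make three contributions. First, we determine the minimax regret for every $\alpha$. Second, we show that for $\alpha\leqslant0.58$ it is attained by a simple lottery over policies, which uses no report and lets the firm exit freely after the draw. Third, we show that lotteries cannot do the same for all $\alpha$, although they always improve strictly on deterministic policies. We do not determine the best lottery when $\alpha$ is large, and give only bounds there.

\paragraph{Related literature.}
The closest work is \citet{GS2019,GS2025}. We take from them the environment, the decomposition of regret, and the use of demand curves with a unit-elastic tail in lower bounds. Our Claim~\ref{cl:under} adapts the proof of Lemma~5.1 of \citet{GS2019}. The Bayesian theory goes back to \citet{BM1982}, who also allow stochastic mechanisms and require participation only in expectation. \citet{LS1988} add unknown demand. Other robust approaches to regulation include \citet{MP2024}, on undominated mechanisms, and \citet{MPP2025}, on Bayesian design subject to a worst-case guarantee.

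Paying the firm the value it creates is the idea of \citet{LM1979}. \citet{BHM2025} show that paying a constant share of this value attains the best competitive ratio when demand is known and has constant elasticity. Our regulator does not know demand and uses a random share. Enforcing a report by a rare test is familiar from the auditing literature \citep{MP1989} and from the patent buyouts of \citet{K1998}. \citet{WT2012} study rewards that, like the policies in Theorem~\ref{th:limits}, trade off price against quantity.

Randomization is known to help in other robust design problems. \citet{BS2008} obtain the regret $1/e$ for a seller who posts a random price. At $\alpha=0$ our Theorem~\ref{th:lower} is the procurement version of their bound, and its proof for other $\alpha$ is a standard envelope argument. The main work here is to match that bound when both the demand function and the cost function are unknown. In moral hazard, \citet{K2023} shows that randomizing over linear contracts raises the principal's guarantee, and \citet{PT2024} find the optimal randomization.

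\section{Environment}

We follow \citet{GS2019} and normalize their upper bound $\bar v$ on values to one. All regrets scale linearly with $\bar v$. A \emph{market} consists of an inverse demand $V:[0,1]\to[0,1]$, which is decreasing and upper semicontinuous, and a cost $C:[0,1]\to\mathbf{R}_+$, which is increasing and lower semicontinuous with $C(0)=0$. Monotonicity is weak unless we say otherwise. A \emph{fixed cost} $c$ is the function with $C(q)=c$ for all $q>0$. The firm can sell quantity $q$ at price $p\geqslant0$ when $p\leqslant V(q)$, and we then call $(q,p)$ \emph{feasible}. Write
\[
W(q)=\int_0^qV(z)\td z,\qquad S(q)=W(q)-C(q),\qquad \opt=\max_qS(q).
\]

\subsubsection*{Policies, lotteries and mechanisms}
A \emph{policy} is an upper-semicontinuous function $\rho:[0,1]^2\to\mathbf{R}$, where $\rho(q,p)$ is the firm's revenue after all taxes and subsidies. It is \emph{voluntary} if $\rho(0,0)\geqslant0$. A choice $(q,p)$ yields consumers' surplus, profit and distortion
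\[
\cs=W(q)-\rho(q,p),\qquad \fp=\rho(q,p)-C(q),\qquad \dstr=\opt-S(q).
\]
We compare three classes of instruments, each contained in the next.
\begin{enumerate}
\item A \emph{deterministic policy} is a single voluntary policy. This is the class studied by Guo and Shmaya.
\item A \emph{lottery} is a random voluntary policy. The firm sees the draw and then chooses a feasible pair.
\item In a \emph{mechanism}, the regulator announces a random signal, the firm sends a message, and the regulator draws a policy from a distribution that depends on both. The firm sees the policy and chooses a feasible pair. The firm must have a strategy under which it never produces and its revenue is never negative.
\end{enumerate}
The regulator commits to his instrument. The firm knows the market, and a \emph{best response} is a strategy that maximizes its expected profit. Every best response has $\E[\fp]\geqslant0$.

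\subsubsection*{Regret}
The regulator's payoff is $\E[\cs+\alpha\fp]$, where $\alpha\in[0,1]$. Since $\E[\fp]\geqslant0$, this payoff is at most $\opt$. A regulator who knew the market could get $\opt$ by reimbursing the cost of an efficient quantity. Regret is therefore
\begin{equation}\label{eq:regret}
\rgrt=\opt-\E[\cs+\alpha\fp]=\E[\dstr]+(1-\alpha)\E[\fp].
\end{equation}

\subsubsection*{The regulator's problem}
The \emph{worst-case regret} of a mechanism is the supremum of \eqref{eq:regret} over all markets and all best responses. The market does not depend on the regulator's random draws. He wants to make the worst-case regret as small as possible.

Among deterministic policies, the minimum is
\begin{equation}\label{eq:gs}
r_\alpha=\max_{q\in[0,1],\ p\in[0,k_\alpha]}\min\bigl((1-\alpha)qk_\alpha-qp\log q,\ q(k_\alpha-p)\bigr),\qquad k_\alpha=\frac1{2-\alpha}
\end{equation}
\citep[Theorems 3.1 and 3.2]{GS2019}. Explicitly, $r_\alpha=(1-\alpha)/(2-\alpha)$ for $\alpha\leqslant1/2$, and for $\alpha>1/2$
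\[
r_\alpha=\frac{2+\alpha-\sqrt{\alpha(\alpha+4)}}{2(2-\alpha)}\,\exp\Bigl(1-\frac{\alpha+\sqrt{\alpha(\alpha+4)}}2\Bigr).
\]

\begin{remark}
Random policies and strategies are jointly measurable, and probability spaces are complete. We consider mechanisms in which expected revenue is well defined and a best response exists in every market. Our lower bound for mechanisms uses only participation and the fact that the firm's set of strategies does not depend on $C$. It therefore also covers procedures with more rounds of communication.
\end{remark}

\section{Main result}

We begin with a lower bound for all mechanisms and a mechanism that attains it. We then ask when a lottery is enough.

Suppose that every consumer has value one, that the firm has a fixed cost $c$, and that it is offered a random amount $k$ for serving the market. The regret is
\[
(1-c)\Prob(k<c)+(1-\alpha)\E[(k-c)^+].
\]
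The first term is lost surplus and the second is rent. The regulator can spread $k$ so that their sum is the same for all relevant $c$. The lowest level at which he can do so is
\[
g_\alpha=(1-\alpha)^{1/\alpha},\qquad g_0=1/e.
\]

\begin{theorem}[Lower bound on worst-case regret]\label{th:lower}
Fix any mechanism and any inverse demand $V$. The supremum of regret over fixed costs is at least $g_\alpha W(1)$. In particular, every mechanism has worst-case regret at least $g_\alpha$.
\end{theorem}

For $R\in(0,1)$ with $R\geqslant g_\alpha$, let $F_R$ be the distribution that has density
\begin{equation}\label{eq:density}
f_R(k)=\frac{R^\alpha}{(1-k)^{1+\alpha}},\qquad 0<k<1-R,
\end{equation}
and puts the remaining mass at $k=0$. The density has mass $(1-R^\alpha)/\alpha$, or $-\log R$ if $\alpha=0$. This mass is at most one, with equality when $R=g_\alpha$.

For $\varepsilon\in(0,1)$, the \emph{tested-share mechanism} with parameters $(R,\varepsilon)$ runs as follows.
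\begin{enumerate}
\item The regulator announces a share $k$ drawn from $F_R$.
\item The firm submits a decreasing schedule $d:[0,1]\to[0,1]$, where $d(t)$ is the quantity that it promises to sell under a price floor $t$. The \emph{claimed value} of quantity $y$ is
\[
\widehat W(y)=\int_0^1\min(y,d(v))\td v.
\]
\item The regulator draws a floor $t$. It is zero with probability $1-\varepsilon$, and uniform on $[0,1]$ otherwise.
\item The firm \emph{complies} if it chooses $q=d(t)$ and, unless $q=0$, a price $p\geqslant t$. Its revenue is $k\widehat W(d(t))$ if it complies, and $-k/\varepsilon$ if it does not.
\end{enumerate}
The firm can stay out by submitting $d\equiv0$.

\begin{theorem}[Optimal mechanism]\label{th:upper}
For every $\alpha\in[0,1]$, the infimum of the worst-case regret over all mechanisms is $g_\alpha$. If $\alpha<1$, the tested-share mechanism with $R=\varepsilon=g_\alpha$ attains it. If $\alpha=1$, no mechanism attains it.
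\end{theorem}

Each part of the mechanism has one task. The random share balances rent against lost surplus. The fine cancels any expected payment for value that the firm claims but does not create. The use of a price floor as the test limits the damage done by testing: a consumer with value $v$ is excluded with probability $\varepsilon(1-v)$. In the markets that give the lower bound $g_\alpha$, nobody is excluded.

This mechanism binds the firm to a promise. When $\alpha$ is not too large, the same regret is available with no promise at all. Let
\[
h_\alpha=\frac1{1+(1+\alpha)^{1+1/\alpha}},\qquad h_0=\frac1{1+e}.
\]
We will show that $g_\alpha=h_\alpha$ has a unique solution $\alpha_0$, that $0.58<\alpha_0<0.59$, and that $g_\alpha\geqslant h_\alpha$ exactly when $\alpha\leqslant\alpha_0$.

\begin{theorem}[Optimal lottery]\label{th:lottery}
Let $R=\max(g_\alpha,h_\alpha)$. The lottery that draws $k$ from $F_R$ and sets
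\begin{equation}\label{eq:floor}
\rho_k(q,p)=\begin{cases}kq,&\text{if }p\geqslant R,\\-q,&\text{if }p<R,\end{cases}
\end{equation}
has worst-case regret at most $R$. If $\alpha\leqslant\alpha_0$, it is optimal among all mechanisms. For every $\alpha\in[0,1]$ we have $R<r_\alpha$.
\end{theorem}

Policy \eqref{eq:floor} is a piece rate with a price floor, enforced by a prohibitive tax. A consumer excluded by the floor has value below $R$, so excluding her is within the regret that the regulator accepts anyway. In return, every unit sold is worth at least $R$, which limits the loss from overproduction.

Every lottery that reaches the lower bound shares several features of this one.

\begin{theorem}\label{th:properties}
Let $\alpha<1$, let $\rho$ be a lottery with worst-case regret $g_\alpha$, and let $K=\max_{q,p}\rho(q,p)$. Then:
\begin{enumerate}
\item (Randomization): $K$ has distribution $F_{g_\alpha}$.
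\item (Cap on average revenue): Almost surely, $\rho(q,p)\leqslant Kq$ for all $(q,p)$.
\item (Subsidy): For every $s<1-2g_\alpha$, with positive probability $\rho(q,p)>qp+s$ for some $(q,p)$.
\end{enumerate}
\end{theorem}

In particular, at $\alpha=0$ an optimal lottery must offer subsidies that come arbitrarily close to $1-2/e\approx0.26$ or exceed it. No lottery over price caps is optimal.

It is natural to conjecture that some lottery reaches $g_\alpha$ for every $\alpha$. This is false. Let $\ell_\alpha$ be the infimum of the worst-case regret over lotteries.

\begin{theorem}[Lotteries with a high weight on profit]\label{th:limits}
For every $\alpha\in[0,1]$,
\[
\frac1{4e}\leqslant\ell_\alpha\leqslant\frac1{e^2}+1-\alpha.
\]
In particular, $\ell_\alpha>g_\alpha$ for $\alpha\geqslant0.88$. The upper bound is guaranteed by the lottery $\rho_\theta(q,p)=qp^\theta$ with $\theta$ uniform on $(0,1)$.
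\end{theorem}

Table~\ref{tb:values} compares the three classes of instruments.

\begin{table}[htb]
\centering\small
\begin{tabular}{l|cccccc}
$\alpha$&$0$&$0.25$&$0.5$&$0.75$&$0.9$&$1$\\\hline
Deterministic, $r_\alpha$&$.500$&$.429$&$.333$&$.251$&$.221$&$.206$\\
Lotteries, $\ell_\alpha$&$.368$&$.316$&$.250$&$[.157,.214]$&$[.091,.206]$&$[.091,.136]$\\
Mechanisms, $g_\alpha$&$.368$&$.316$&$.250$&$.157$&$.077$&$0$
\end{tabular}
\caption{Minimax regret. Intervals give lower and upper bounds.}
\label{tb:values}
\end{table}

\section{Discussions}

\subsection{Additional knowledge about demand}
\citet{GS2019} propose to model additional knowledge by shrinking the set of possible markets. For mechanisms, our results settle this problem for any knowledge about demand.

\begin{corollary}\label{co:knowledge}
Suppose that the possible markets form a set $\mathcal V\times\mathcal C$, where $\mathcal V$ is any nonempty set of inverse demands and $\mathcal C$ contains all fixed costs. The infimum of the worst-case regret over mechanisms is
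\[
g_\alpha\,\sup_{V\in\mathcal V}\int_0^1V(z)\td z.
\]
\end{corollary}

Only the largest possible total value matters. Given that number, knowing the shape of the demand curve, even exactly, does not lower the minimax regret.

\subsection{The participation constraint}
In the tested-share mechanism the firm agrees to participate after it sees $k$ but before it sees $t$. The regulator must then be able to collect a fine, which is at most $(1-g_\alpha)/g_\alpha$ in the optimal mechanism. This bound is finite for $\alpha<1$ and diverges as $\alpha\to1$. Lotteries need no such power, since the firm can always exit after the draw.

Theorem~\ref{th:lottery} shows that reports and binding promises are worthless when $\alpha\leqslant\alpha_0$. Theorem~\ref{th:limits} shows that together they are valuable when $\alpha\geqslant0.88$. We do not know whether $\ell_\alpha=g_\alpha$ for some $\alpha>\alpha_0$, and the exact value of $\ell_\alpha$ above $\alpha_0$ remains open.

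\section{Proofs}

\subsection{Preliminaries}
Write $\beta=1-\alpha$. In a given market, $q^*$ denotes a maximizer of $S$. Let $D(t)=\max\{z:V(z)\geqslant t\}$, with $D(t)=0$ if the set is empty. For $z>0$ we have $z\leqslant D(t)$ if and only if $t\leqslant V(z)$. Hence
\begin{equation}\label{eq:layer}
W(y)=\int_0^1\min(y,D(v))\td v.
\end{equation}
For $0\leqslant c\leqslant1-R$ let
\[
x_R(c)=\int_c^{1-R}f_R(k)\td k=\frac1\alpha\Bigl(1-\Bigl(\frac R{1-c}\Bigr)^\alpha\Bigr),
\]
where the last expression is read as $\log((1-c)/R)$ if $\alpha=0$.

We use the envelope theorem in the following elementary form. A finite-valued maximum of affine functions with uniformly bounded slopes is convex and Lipschitz. At an interior point where it is differentiable, every affine function attaining the maximum has slope equal to the derivative.

The next identity is the reason for the density \eqref{eq:density}. If the firm keeps a share $k$ of the value it creates and earns $U(k)$, then the regulator's payoff is $(1-k)U'(k)+\alpha U(k)$. On average, he gets what the firm earns at the highest share.

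\begin{lemma}\label{le:share}
If $U:[0,1]\to\mathbf{R}$ is Lipschitz and $U(0)=0$, then
\[
\int_0^{1-R}\bigl((1-k)U'(k)+\alpha U(k)\bigr)f_R(k)\td k=U(1-R).
\]
\end{lemma}
\begin{proof}
The integrand is almost everywhere the derivative of $R^\alpha(1-k)^{-\alpha}U(k)$, which is Lipschitz on $[0,1-R]$.
\end{proof}

\subsection{Lower bound on worst-case regret}
The lower bound rests on a differential inequality for the firm's profit as a function of its cost.

\begin{claim}\label{cl:ode}
Let $\alpha<1$ and $g=g_\alpha$. Suppose that $U:[0,1]\to\mathbf{R}_+$ is Lipschitz, that $\beta U(0)\leqslant r$, and that
\begin{equation}\label{eq:ode}
(1-c)(1+U'(c))+\beta U(c)\leqslant r\quad\text{for almost every }c.
\end{equation}
Then $r\geqslant g$. If $r=g$, then $U(c)=\int_c^{1-g}x_g(k)\td k$ for all $c\in[0,1-g]$.
\end{claim}
\begin{proof}
By \eqref{eq:ode},
\[
\frac{\mathrm{d}}{\mathrm{d}c}\bigl[(1-c)^{-\beta}U(c)\bigr]\leqslant r(1-c)^{-\beta-1}-(1-c)^{-\beta}.
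\]
The definition of $g$ gives $\int_0^{1-g}(1-c)^{-\beta}\td c=1$ and $\beta g^\beta=g$. Integrating over $[0,1-g]$,
\[
0\leqslant g^{-\beta}U(1-g)\leqslant U(0)+\frac r\beta\bigl(g^{-\beta}-1\bigr)-1\leqslant\frac r{\beta g^\beta}-1=\frac rg-1.
\]
So $r\geqslant g$. If $r=g$, then $U(1-g)=0$ and \eqref{eq:ode} holds with equality almost everywhere on $[0,1-g]$. These two conditions determine $(1-c)^{-\beta}U(c)$ on that interval. The function $U_0(c)=\int_c^{1-g}x_g(k)\td k$ satisfies both. Indeed, $(1-c)(1-x_g(c))+\beta U_0(c)$ equals $g$ at $c=1-g$, and its derivative is $-1+\alpha x_g(c)+(1-c)f_g(c)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}\label{se:lower}
Let $w=W(1)$. We may assume that $w>0$, that $\alpha<1$, and that the supremum of regret over fixed costs is a finite number $rw$. For $c\in[0,1]$, let $wU(c)$ be the firm's maximal expected profit when its fixed cost is $wc$. Participation gives $U\geqslant0$.

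A strategy with expected revenue $y$ that produces a positive quantity with probability $x$ earns $y-wcx$. The set of strategies does not depend on $c$. So $U$ is Lipschitz, and for almost every $c$ every best response has $x=-U'(c)$. The expected surplus is at most $xw(1-c)$, while $\opt=w(1-c)$. Thus \eqref{eq:regret} gives \eqref{eq:ode}. At $c=0$ it gives $\beta U(0)\leqslant r$. By Claim~\ref{cl:ode}, $r\geqslant g_\alpha$. Taking $V\equiv1$ gives the last assertion. \qed

\subsection{Upper bound on worst-case regret}
Fix a market and the tested-share mechanism with parameters $(R,\varepsilon)$. After $k$ is announced, the firm chooses a \emph{plan}, which is a schedule $d$ together with a feasible pair $(q(t),p(t))$ for each $t$. Its expected revenue is $kI$, where
\[
I=\E_t\bigl[\widehat W(d(t))\mathbf{1}_{\{\text{complies}\}}\bigr]-\frac1\varepsilon\Prob_t(\text{does not comply})\in[-1/\varepsilon,1].
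\]
Compliance at $t$ is feasible exactly when $d(t)\leqslant D(t)$.

We first check that a best response exists. Identify schedules that agree at zero and almost everywhere. By Helly's theorem, they form a compact metric space under the distance $|d(0)-d'(0)|+\int|d-d'|$. Given $(k,d,t)$, the firm's best profit is $\max(k\widehat W(d(t))-C(d(t)),-k/\varepsilon)$ if $d(t)\leqslant D(t)$, and $-k/\varepsilon$ otherwise. If schedules converge, then they converge at zero and almost everywhere, and their claimed values converge uniformly. Since $C$ is lower semicontinuous, Fatou's lemma shows that the expected best profit is upper semicontinuous in $(k,d)$. An upper-semicontinuous function on a product of compact metric spaces has a maximizer in the second variable that is Borel measurable in the first \citep[Proposition 7.33]{BS1978}. Hence a best response exists, and every best response uses an optimal plan for almost every $k$.

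Next we show that no plan, truthful or not, is credited with more value than it creates.

\begin{claim}\label{cl:index}
Every plan satisfies $I\leqslant\E_t[W(q(t))]$.
\end{claim}
\begin{proof}
Let $\eta$ be the Lebesgue measure of $\{v:d(v)>D(v)\}$. By \eqref{eq:layer}, $\widehat W(y)\leqslant W(y)+\eta$ for every $y$. The firm cannot comply when $t$ lies in this set, which happens with probability at least $\varepsilon\eta$. When it complies, $q(t)=d(t)$. Therefore $I\leqslant\E_t[W(q(t))]+\eta-\eta$.
\end{proof}

Together with Lemma~\ref{le:share}, this bounds the regret market by market.

\begin{claim}\label{cl:upper}
Under every best response,
\[
\rgrt\leqslant\int_0^{q^*}V(z)\bigl(R+\varepsilon(1-V(z))\bigr)\td z.
\]
\end{claim}
\begin{proof}
Let $U(k)$ be the maximum of $kI-\E_t[C(q(t))]$ over plans. Then $U$ is Lipschitz and $U(0)=0$. For almost every $k$, every optimal plan has $I=U'(k)$. By Claim~\ref{cl:index}, the regulator's payoff at such $k$ is
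\[
\E_t[W(q(t))]-kI+\alpha U(k)\geqslant(1-k)U'(k)+\alpha U(k).
\]
At $k=0$ revenue and profit are zero, so his payoff is nonnegative. By Lemma~\ref{le:share}, his expected payoff is at least $U(1-R)$.

One plan is to submit $d(t)=\min(q^*,D(t))$ and always comply. Its cost is at most $C(q^*)$. By \eqref{eq:layer}, it has $\widehat W=W$ on $[0,q^*]$, so
\[
I=\E_t[W(d(t))]=\int_0^{q^*}V(z)\Prob(t\leqslant V(z))\td z=\int_0^{q^*}V(z)\bigl(1-\varepsilon(1-V(z))\bigr)\td z.
\]
Since $U(1-R)\geqslant(1-R)I-C(q^*)$ for this $I$,
\[
\rgrt\leqslant W(q^*)-(1-R)I=\int_0^{q^*}V(z)\bigl(R+(1-R)\varepsilon(1-V(z))\bigr)\td z.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper} and Corollary~\ref{co:knowledge}}
If $\varepsilon=R$, the integrand in Claim~\ref{cl:upper} is $RV(z)(2-V(z))\leqslant R$. So the worst-case regret is at most $R$. For $\alpha<1$ take $R=g_\alpha$, and for $\alpha=1$ let $R\to0$. Theorem~\ref{th:lower} gives the matching lower bound.

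Suppose that $\alpha=1$ and that some mechanism has zero worst-case regret. Let the fixed cost be $5/8$, and let $V$ equal $1$ on $[0,1/2]$ and $1/2$ elsewhere. The only efficient quantity is one, so a best response almost surely sells one unit at a price of at most $1/2$. Now lower demand to $V\equiv1/2$. This shrinks the firm's set of strategies, but the same strategy remains feasible after a change on a null set. It is therefore still a best response. Its distortion is $1/8$, a contradiction.

For the corollary, Theorem~\ref{th:lower} gives the lower bound. Claim~\ref{cl:upper} gives $\rgrt\leqslant(R+\varepsilon)W(1)$ in every market, and we let $R\downarrow g_\alpha$ and $\varepsilon\downarrow0$. \qed

\subsection{Proof of Theorem~\ref{th:lottery}}
The condition $R\geqslant h_\alpha$ enters through one inequality.

\begin{claim}\label{cl:tail}
If $R\geqslant h_\alpha$, then $(1-R)x_R(c)\leqslant1-c$ for all $c\in[0,1-R]$.
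\end{claim}
\begin{proof}
For $\alpha>0$ put $s=(R/(1-c))^\alpha$. The function $s^{1/\alpha}(1-s)$ is maximized at $s=1/(1+\alpha)$, so
\[
\frac{x_R(c)}{1-c}=\frac{s^{1/\alpha}(1-s)}{\alpha R}\leqslant\frac1{R(1+\alpha)^{1+1/\alpha}}\leqslant\frac1{1-R}.
\]
The last step is equivalent to $R\geqslant h_\alpha$. For $\alpha=0$, the inequality $\log y\leqslant y/e$ gives $x_R(c)/(1-c)\leqslant1/(eR)\leqslant1/(1-R)$.
\end{proof}

\paragraph{The regret bound.}
Fix a market. Let $a=D(R)$ and $b=\min(q^*,a)$. Since $C$ is increasing and $V<R$ beyond $a$,
\begin{equation}\label{eq:truncate}
\opt\leqslant S(b)+R(1-a).
\end{equation}
Under $\rho_k$, the firm chooses a quantity $q_k$ that attains $U(k)=\max_{q\leqslant a}(kq-C(q))$. The quantity $q_k$ is increasing in $k$ and equals $U'(k)$ almost everywhere. Let $m(k)=(q_k-b)^+$, an increasing function with values in $[0,a-b]$.

On $[0,a]$, the function $q-W(q)$ is increasing with slope at most $1-R$. So the regulator's payoff at $k$ satisfies
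\[
W(q_k)-kq_k+\alpha U(k)\geqslant(1-k)q_k+\alpha U(k)-\bigl(b-W(b)\bigr)-(1-R)m(k).
\]
His payoff at $k=0$ is nonnegative. Since $b-W(b)\geqslant0$, Lemma~\ref{le:share} shows that his expected payoff is at least
\[
U(1-R)-\bigl(b-W(b)\bigr)-(1-R)\int_0^{1-R}m(k)f_R(k)\td k.
\]
The function $L(k)=U(k)-kb+C(b)$ is nonnegative and convex, and the positive part of its derivative is $m(k)$ almost everywhere. Integrating from a minimizer of $L$ on $[0,1-R]$ gives $L(1-R)\geqslant\int_0^{1-R}m(k)\td k$. Hence the expected payoff is at least
\begin{equation}\label{eq:payoff}
S(b)-Rb-\int_0^{1-R}m(k)\bigl((1-R)f_R(k)-1\bigr)\td k.
\end{equation}
Write $m(k)=\int_0^{a-b}\mathbf{1}_{\{m(k)>y\}}\td y$. Up to endpoints, each set $\{k:m(k)>y\}$ is an interval $(c,1-R)$. By Claim~\ref{cl:tail},
\[
\int_c^{1-R}\bigl((1-R)f_R(k)-1\bigr)\td k=(1-R)x_R(c)-(1-c)+R\leqslant R.
\]
The integral in \eqref{eq:payoff} is thus at most $R(a-b)$, and the expected payoff is at least $S(b)-Ra$. With \eqref{eq:truncate}, this gives $\rgrt\leqslant R$.

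\paragraph{The threshold.}
We have
\[
g_\alpha/h_\alpha=(1-\alpha)^{1/\alpha}+(1+\alpha)(1-\alpha^2)^{1/\alpha}.
\]
The logarithms of the two terms are $-\sum_{n\geqslant1}\alpha^{n-1}/n$ and $\log(1+\alpha)-\sum_{n\geqslant1}\alpha^{2n-1}/n$. Both are strictly decreasing on $(0,1)$. The ratio is $1.003\ldots$ at $\alpha=0.58$ and $0.990\ldots$ at $\alpha=0.59$. This proves the assertions about $\alpha_0$. For $\alpha\leqslant\alpha_0$ we have $R=g_\alpha$, so the lottery is optimal by Theorem~\ref{th:lower}.

\paragraph{Comparison with $r_\alpha$.}
For $\alpha<1$, the first series gives $g_\alpha\leqslant1/e$, so
\[
g_\alpha=\beta g_\alpha^{\beta}\leqslant\beta e^{-\beta}<\frac\beta{1+\beta}\leqslant r_\alpha.
\]
The last step takes $(q,p)=(1,0)$ in \eqref{eq:gs}. It remains to show that $h_\alpha<r_\alpha$ on $[0.58,1]$. The function $h_\alpha$ is decreasing, because $(1+1/\alpha)\log(1+\alpha)$ has derivative $(\alpha-\log(1+\alpha))/\alpha^2>0$. The function $r_\alpha$ is decreasing by \eqref{eq:regret}. It therefore suffices to note that the explicit formulas give
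\[
h_{0.58}<0.23<r_{0.7},\qquad h_{0.7}<0.22<r_{0.9},\qquad h_{0.9}<0.2055<r_1.
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:properties}}
Write $g=g_\alpha$, and let $k$ have distribution $F_g$. Then $\E[(k-c)^+]=\int_c^{1-g}x_g(y)\td y$ for $c\in[0,1-g]$.
\begin{enumerate}
\item Let $V\equiv1$ and $K_0=\max_p\rho(0,p)\geqslant0$. With fixed cost $c$, the realized profit is $\max(K_0,K-c)$. By Section~\ref{se:lower} and Claim~\ref{cl:ode}, its expectation is $\E[(k-c)^+]$ for $c\in[0,1-g]$. Taking $c=1-g$ shows that $K_0=0$ and $K\leqslant1-g$ almost surely. So $\E[(K-c)^+]=\E[(k-c)^+]$ for all $c\geqslant0$. These expectations determine the distribution of a nonnegative random variable.

\item Let $V\equiv1$ and $C(q)=cq$. The realized profit is $\pi(c)=\max_{q,p}(\rho(q,p)-cq)\geqslant(K-c)^+$. The expected distortion is $(1-c)(1-\E[q])$, and $U(c)=\E[\pi(c)]$ has $U'(c)=-\E[q]$ almost everywhere. Claim~\ref{cl:ode} applies again and gives $\E[\pi(c)]=\E[(K-c)^+]$ on $[0,1-g]$. Hence, almost surely, $\pi(c)=(K-c)^+$ at every rational $c$ in this interval, and by continuity at every $c$ in it. Taking $c=K$ gives $\rho(q,p)\leqslant Kq$.

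\item The assertion is immediate if $s<0$. Suppose that $0\leqslant s<1-2g$ and that, almost surely, $\rho(q,p)\leqslant qp+s$ for all $(q,p)$. Choose $v\in(g,1-g-s)$ and then $y<1$ with $y(1-g)>v+s$. Let $V$ equal $1$ on $[0,y]$ and $v$ elsewhere, and let the fixed cost be $c>y(1-g)$. A quantity up to $y$ brings revenue at most $y(1-g)$ by parts 1 and 2. A larger quantity brings at most $v+s$. So the firm does not produce, and the regret is at least $y+(1-y)v-c$. As $c\downarrow y(1-g)$, this tends to $yg+(1-y)v>g$, a contradiction. \qed
\end{enumerate}

\subsection{Proof of Theorem~\ref{th:limits}}

\paragraph{The lower bound.}
Let the fixed cost be $c=e^{-1/2}$, and consider the inverse demands
\[
V_H(z)=\begin{cases}1,&\text{if }z\leqslant c,\\ c/(2z),&\text{if }z>c,\end{cases}
\qquad V_y(z)=\frac c{2\max(y,z)}\quad\text{for }y\in(c,1].
\]
Give $V_H$ probability $c$, and give $y$ density one on $(c,1]$. We show that under every realized policy the firm has best responses with average distortion at least $c^2/4=1/(4e)$.

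Under $V_H$, the surplus is nonpositive for $z\leqslant c$ and equals $(c/2)\log(z/c)$ for $z>c$. So $\opt=c/4$. Let $(z,p)$ be a best response to $V_H$. If $z\leqslant c$, this market alone contributes at least $c^2/4$ to the average.

Suppose that $z>c$. For $y\in(c,z]$ we have $V_y\leqslant V_H$ and $V_y(z)=V_H(z)$, so $(z,p)$ is also a best response to $V_y$. Its surplus under $V_y$ is $-(c/2)(1-\log(z/y))$, while $\opt\geqslant0$. The average distortion is therefore at least
\[
c\Bigl(\frac c4-\frac c2\log\frac zc\Bigr)+\frac c2\int_c^z\Bigl(1-\log\frac zy\Bigr)\td y=\frac{c^2}4,
\]
because the integral equals $c\log(z/c)$. Taking the expectation over the lottery and using Fubini's theorem gives $\ell_\alpha\geqslant1/(4e)$. Finally, $g_\alpha$ is decreasing and $g_{0.88}<0.09<1/(4e)$.

\paragraph{The upper bound.}
Profit under $\rho_\theta$ is at most one, so by \eqref{eq:regret} it suffices to prove that $\E[\dstr]\leqslant e^{-2}$. Fix a market. We call a quantity \emph{optimal at $\theta$} if it maximizes $zV(z)^\theta-C(z)$. Let $q_\theta$ be the firm's choice, which is optimal at $\theta$. If $V=0$ on $(0,1]$, the firm incurs no cost and there is no distortion, so assume otherwise.

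\begin{claim}\label{cl:monotone}
Without changing $S(q_\theta)$, we may take $q_\theta$ to be decreasing in $\theta$.
\end{claim}
\begin{proof}
If $q_\theta>0$, then $V(q_\theta)>0$. Otherwise the firm would have zero revenue and hence zero cost on $[0,q_\theta]$, and a small positive quantity would be strictly more profitable.

On the set $\{z:V(z)=1\}$, profit equals $S(z)$ for every $\theta$. Whenever $q_\theta$ lies in this set, replace it by the largest maximizer of $S$ on the set. This changes neither profit nor surplus.

Now suppose that $\theta<\theta'$ and $q=q_\theta<q'=q_{\theta'}$. Let $v=V(q)$ and $v'=V(q')$. By the two preceding steps, $0<v'<1$. Put $\Delta(s)=q'(v')^s-qv^s$. Optimality gives $\Delta(\theta)\leqslant C(q')-C(q)\leqslant\Delta(\theta')$, and in particular $\Delta(\theta')\geqslant0$. But
\[
\Delta(\theta)-\Delta(\theta')=\bigl((v')^{\theta-\theta'}-v^{\theta-\theta'}\bigr)q'(v')^{\theta'}+\bigl(v^{\theta-\theta'}-1\bigr)\Delta(\theta').
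\]
Both terms are nonnegative. The first is positive if $v>v'$, and the second is positive if $v=v'$. This is a contradiction.
\end{proof}

The next two claims bound the surplus lost by producing too much and too little.

\begin{claim}\label{cl:over}
If $z$ is optimal at $\theta$ and $y\leqslant z$, then $\theta\bigl(S(y)-S(z)\bigr)\leqslant e^{-2}(z-y)$.
\end{claim}
\begin{proof}
Let $v=V(z)$. Optimality gives $C(z)-C(y)\leqslant(z-y)v^\theta$, and $W(z)-W(y)\geqslant(z-y)v$. So $S(y)-S(z)\leqslant(z-y)(v^\theta-v)$. This settles the case $v=0$. For $v>0$,
\[
\theta(v^\theta-v)=\theta\int_\theta^1v^s\log(1/v)\td s\leqslant\theta\int_\theta^1\frac{\mathrm{d}s}{es}=\frac{\theta\log(1/\theta)}e\leqslant e^{-2}.\qedhere
\]
\end{proof}

Define
\[
\varphi(v)=\begin{cases}e^{-2},&\text{if }0\leqslant v\leqslant e^{-2},\\[2pt]\dfrac{-v\log v}{4+\log v},&\text{if }e^{-2}\leqslant v\leqslant1.\end{cases}
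\]
On $[e^{-2},1]$, differentiation gives $\varphi'(v)=-(1-\lambda)^2/4$, where $\lambda=\varphi(v)/v$. Thus $\varphi$ is continuously differentiable and decreasing, with values in $[0,e^{-2}]$. Moreover,
\begin{equation}\label{eq:potential}
\varphi(v)-\frac{v\varphi'(v)}\theta\geqslant(1-\theta)v\qquad\text{for all }v\in[0,1],\ \theta\in(0,1).
\end{equation}
For $v\leqslant e^{-2}$ this is immediate. For larger $v$ it follows from $(1-\lambda)^2/(4\theta)+\theta\geqslant1-\lambda$. Let $\Psi(z)=z\varphi(V(z))$. This function is increasing, and $0\leqslant\Psi(z)\leqslant e^{-2}z$.

\begin{claim}\label{cl:under}
If $z$ is optimal at $\theta$ and $y\geqslant z$, then $(1-\theta)\bigl(S(y)-S(z)\bigr)\leqslant\Psi(y)-\Psi(z)$.
\end{claim}
\begin{proof}
We may assume that $S(y)>S(z)$, so $v=V(z)>0$. Let $c=C(y)-C(z)$, $M=zv^\theta+c$ and $\bar z=M/v^\theta$. Since $0\leqslant c<(y-z)v\leqslant(y-z)v^\theta$, we have $z\leqslant\bar z<y$.

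For $u\in(z,y]$, optimality of $z$ and monotonicity of $C$ give $uV(u)^\theta\leqslant M$. In particular $M>0$, since $W(y)>W(z)$. Let $\widetilde V(u)=(M/u)^{1/\theta}$ on $[\bar z,y]$. Then $V\leqslant\widetilde V$ there, and $\widetilde V(\bar z)=v$. Since $c=(\bar z-z)v^\theta\geqslant W(\bar z)-W(z)$,
\[
S(y)-S(z)\leqslant\int_{\bar z}^y\widetilde V(u)\td u.
\]
We have $u\widetilde V'(u)=-\widetilde V(u)/\theta$. By \eqref{eq:potential}, the derivative of $u\varphi(\widetilde V(u))$ is then at least $(1-\theta)\widetilde V(u)$. Therefore
\[
(1-\theta)\bigl(S(y)-S(z)\bigr)\leqslant y\varphi(\widetilde V(y))-\bar z\varphi(v)\leqslant y\varphi(V(y))-z\varphi(v).\qedhere
\]
\end{proof}

We now add up these bounds along a grid. Fix $n\geqslant1$ and $u\in(0,1)$. For $j=1,\dots,n$ let $\theta_j=(j-u)/n$ and $z_j=q_{\theta_j}$. By Claim~\ref{cl:monotone}, $z_1\geqslant\dots\geqslant z_n$. Let $J$ be the number of indices with $z_j>q^*$. Each distortion $\delta_j=S(q^*)-S(z_j)$ lies in $[0,2]$, because the firm never incurs a cost above one.

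If $J\geqslant1$, let $y_j=z_{j+1}$ for $j<J$ and $y_J=q^*$. Summation by parts, the identity $j/n=\theta_j+u/n$ and Claim~\ref{cl:over} give
\[
\frac1n\sum_{j\leqslant J}\delta_j=\sum_{j\leqslant J}\frac jn\bigl(S(y_j)-S(z_j)\bigr)\leqslant e^{-2}(1-q^*)+\frac un\,\delta_1.
\]
If $J<n$, let $y_{J+1}=q^*$ and $y_j=z_{j-1}$ for $j>J+1$. The identity $(n-j+1)/n=1-\theta_j+(1-u)/n$ and Claim~\ref{cl:under} give
\[
\frac1n\sum_{j>J}\delta_j=\sum_{j>J}\frac{n-j+1}n\bigl(S(y_j)-S(z_j)\bigr)\leqslant\Psi(q^*)+\frac{1-u}n\,\delta_n.
\]
Each bound also holds when its sum is empty. Since $\Psi(q^*)\leqslant e^{-2}q^*$, we get $\frac1n\sum_j\delta_j\leqslant e^{-2}+2/n$. Integrating over $u\in(0,1)$ turns the left side into $\E[\dstr]$. Letting $n\to\infty$ completes the proof. \qed

\end{document}
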